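\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\def\eps{\varepsilon}\def\p{\partial}\def\f{\varphi}
\def\R{\mathbb R}\def\D{\mathbb D}\def\EE{\mathbf E}
\def\cE{\mathcal E}\def\cB{\mathcal B}\def\cO{\mathcal O}\def\cA{\mathcal A}
\def\lan{\langle}\def\ran{\rangle}\def\ls{\lesssim}
\def\be{\begin{equation}}\def\ee{\end{equation}}
\DeclareMathOperator{\dv}{div}

\title{Averaging for the loss cone problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study the capture of particles by a small sphere $|x|=r_c$ for the equation
$$
\p_tf+v\cdot\nabla_xf-\nabla\Phi\cdot\nabla_vf=\eps\dv_v(a\nabla_vf-bf),\qquad x,v\in\R^3,
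$$
where $\Phi$ is a central potential with a Kepler singularity. The coefficients may be those of the Landau operator in a stellar cusp. We prove that the capture rate is given by the orbit-averaged Fokker--Planck equation with the boundary condition of Cohn and Kulsrud, with a relative error $O(\eps^\delta)$. This holds for $\eps^{1+\delta}\le r_c\le\eps^\theta$, with any $\theta>0$, and so covers empty, partly filled and full loss cones. The estimate extends to infinite time, that is, to stationary flows.

The coefficient $\alpha(q)$ in the boundary condition is the value of an explicit variational problem, and no other coefficient gives the same accuracy. It satisfies $\alpha(q)=q-\log q+2\gamma+O(1/q)$ for large $q$, so it differs from the formulas in common use.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Setting and problems.}
A star in a galactic nucleus is destroyed if it comes within a distance $r_c$ of the central black hole. The loss cone problem asks at what rate weak encounters with other stars deliver stars to the hole. In the standard model the density of test stars solves
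\be\label{kin}
\p_tf+v\cdot\nabla_xf-\nabla\Phi\cdot\nabla_vf=\eps\dv_v(a\nabla_vf-bf),\qquad r=|x|>r_c,
\ee
with absorption at $r=r_c$. Here $\Phi(r)\sim-1/r$ as $r\to0$, and both $\eps$ and $r_c$ are small.

For $\eps=0$ the motion is integrable, with the integrals
$$
E=\tfrac12|v|^2+\Phi(r),\qquad R=|x\times v|^2 .
$$
An orbit meets the sphere when $R\le R_c(E):=2r_c^2(E-\Phi(r_c))\approx2r_c$. This set is the {\it loss cone}. It is a thin neighbourhood of the collision orbits $R=0$.

In the slow time $\tau=\eps t$ one replaces \eqref{kin} by an averaged equation for a function $\bar f(\tau,E,R)$. Averaging is not valid near the loss cone. During one revolution a nearly radial orbit changes its angular momentum by a random vector of mean square $\eps D(E)$, and the ratio
$$
q(E)=\eps D(E)/R_c(E)\asymp\eps/r_c
$$
need not be small. The cone is called empty if $q\ll1$ and full if $q\gg1$. Following \cite{FR,LS}, Cohn and Kulsrud \cite{CK} proposed to retain the averaged equation outside the cone and to impose
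\be\label{ck}
\bar f=\alpha(q)\,R\,\p_R\bar f\qquad\text{at }R=R_c(E).
\ee
They found $\alpha$ numerically from a formal boundary layer problem, of a type met earlier for magnetic mirrors \cite{BCW}. Condition \eqref{ck} underlies the current predictions of the rates of tidal disruptions, see \cite{Mer,Sto}. To our knowledge it has not been derived rigorously from \eqref{kin} in any regime. We give such a derivation.

\subsection{The results.}
In Section~\ref{s_bl} we define
\be\label{alpha}
\alpha(q)=\min_\omega\Big\{-\iint\log|z-z'|^2\,\omega(z)\omega(z')\,dz\,dz'+q\int\omega\;w\big(-\tfrac q4\Delta\big)\omega\,dz\Big\},
\ee
where $w(t)=(1-e^{-t})^{-1}-t^{-1}$. Here $dz$ is the area in $\R^2$ divided by $\pi$, and $\omega$ runs over radial $L^2$-functions which are supported in the unit disc $\D$ and have $\int\omega\,dz=1$. Proposition~\ref{p_alpha} shows that the minimiser solves the boundary layer problem of \cite{CK}.

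Let $N(\f)$ be the number of captured stars, weighted by a smooth function $\f$ of their energy, and let $\bar N(\f)$ be the same quantity for the averaged equation with condition \eqref{ck}. Our main results, Theorems~\ref{t_main} and~\ref{t_stat}, say that for each $\theta\in(0,1]$ there is $\delta>0$ such that
\be\label{range}
\eps^{1+\delta}\le r_c\le\eps^\theta
\ee
implies
\be\label{res1}
|N(\f)-\bar N(\f)|\le C\eps^{2\delta}.
\ee
The first theorem treats finite intervals of slow time, and also compares $f$ with $\bar f$. The second treats the whole half-line $\tau\ge0$, or equivalently the stationary flow produced by a constant source. It also proves the logarithmic law of \cite{LS,CK}: for $\f\ge0$, $\f\not\equiv0$,
\be\label{res2}
N(\f)=(1+o(1))\int\frac{D(E)F(E,0)\f(E)}{\log(1/R_c(E))+\alpha(q(E))}\,dE .
\ee
Here $F$ is the stationary averaged density in the absence of capture. The integral is $\ge c\eps^\delta$, so the relative error in \eqref{res1} is $O(\eps^\delta)$. The transition in \eqref{res2} takes place at $q\sim\log(1/\eps)$, well inside the range \eqref{range}.

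Estimate \eqref{res1} determines $\alpha$. Indeed, by Theorem~\ref{t_stat}, if $r_c$ is proportional to $\eps$, then any other coefficient changes $\bar N$ by an amount of order $(\log\eps)^{-2}$. Several coefficients are in use. The fit in \cite{CK} is $\alpha=q$ for $q>1$. A Bessel series, whose sum exceeds $q$, is given in \cite[eq.~(28)]{Mer} and \cite{VM}, and is used in \cite{Xin}. Broggi \cite{Bro} observed that this series solves a truncated layer problem, and measured its error numerically. His own model, with a sink inside the cone, leads to
$$
\alpha_B(q)=\sqrt q\;I_0(2/\sqrt q)/I_1(2/\sqrt q),
$$
where $I_0,I_1$ are the modified Bessel functions. With $\gamma$ denoting Euler's constant, we prove that
$$
\alpha_B(q/2)\le\alpha(q)\le\alpha_B(q),\qquad \alpha(q)=q-\log q+2\gamma+O(1/q).
$$
All three formulas above are $q+O(1)$ for large $q$, so none of them is exact.

Rigorous averaging for stochastic perturbations of integrable systems goes back to Khasminskii \cite{Kh}, see also \cite{FW}. Huang, Kuksin and Piatnitski \cite{HKP} carried it up to the elliptic singularities of the action variables. These theorems give the limiting law of the integrals of motion, and in this limit capture disappears, since $N\to0$. Capture is decided by rare visits to a neighbourhood of $R=0$ in which the diffusion limit fails, and the coefficients there are unbounded.

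Our results concern test stars in a fixed isotropic background and in a bounded window of energies. We do not treat $r_c<\eps^{1+\delta}$, and we make no attempt to optimise $\delta$.

\medskip\noindent{\it On the proofs.}
We compare both equations with a third one, in which the hole is replaced by a mild killing rate on a much wider tube $R\asymp\rho$. Its solution, divided by a logarithmic profile, is H\"older continuous uniformly in $\eps$. Hence inside the tube it can be replaced by the exact layer profile times a slowly varying amplitude. This gives a perturbed test function in the sense of \cite{PSV}. Summing all powers of $1/\log\eps$ by means of an intermediate problem is an idea familiar from the study of small holes \cite{WHK}. At the circular orbits we lift the averaged operator by averaging its coefficients over a circle action, as is done for the effective equation in \cite{HKP}.

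\medskip\noindent{\it Notation.}
The constants $C,c>0$, and those implied by $\ls$, $\asymp$ and $O(\cdot)$, do not depend on $\eps$ and $r_c$. We write $O(\eps^\infty)$ for a quantity which is $O(\eps^n)$ for every $n$. We fix a smooth non-decreasing function $j$, equal to $0$ on $[0,1/2]$ and to $1$ on $[1,\infty)$, and set $j_\rho(R)=j(R/\rho)$. The radial velocity is $v_r$. In the plane, convolutions are taken with respect to $dz$, and $S_t=e^{t\Delta/4}$.

\section{Problem setup}

Let $I=(E_1,E_2)$, and let $I'\supset\bar I$ be a bounded open interval with $\sup I'<\Phi(\infty)$. We take
$$
a=A(r,E)\,\mathrm{Id}+B(r,E)\,v\otimes v,\qquad b=\beta(r,E)\,v .
$$
The following is assumed on the set $\{E\in I',\,r>0\}$, on which $r$ is bounded.

\begin{assumption}\label{ass}
(1) $\Phi'=M(r)/r^2$, where $M$ is non-decreasing and $M=1+O(r)$ as $r\to0$.

(2) There is $\kappa\in[0,3/2)$, $\kappa\ne1/2$, such that $a\asymp r^{-\kappa}\,\mathrm{Id}$ and
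$$
|\p_E^lA|+r^{-1}|\p_E^lB|+r^{-1}|\p_E^l\beta|\ls r^{-\kappa},\qquad l=0,1,2 .
$$

(3) $\Phi,A,B,\beta$ are smooth, and each of their derivatives is bounded by a power of $1/r$.

(4) $\dv_vb\ge-C$.
\end{assumption}

Conditions (2)--(4) hold for constant friction and noise ($\kappa=0$). They also hold for the Landau operator in a Bahcall--Wolf cusp ($\kappa=5/4$), see Appendix~\ref{app}. We set $m=\max(\kappa-1/2,0)<1$, and introduce
$$
X=v\cdot\nabla_x-\nabla\Phi\cdot\nabla_v,\quad Qu=\dv_v(a\nabla_vu)+b\cdot\nabla_vu,\quad\Gamma(u,u_1)=a\nabla_vu\cdot\nabla_vu_1 .
$$
By (1), $|v|^2\ls1/r$ and $R\ls r$. We have $\nabla_vE=v$ and $\nabla_vR=2r^2v_\perp$, where $v_\perp$ is the part of $v$ orthogonal to $x$. Also $|\dv_va|+|b|\ls r^{-\kappa-1/2}$. It follows that
\be\label{coef}
\begin{gathered}
\Gamma(E,E)+|QE|\ls r^{-\kappa-1},\qquad|\Gamma(E,R)|\ls Rr^{-\kappa},\\
\Gamma(R,R)=4Ar^2R+4BR^2,\qquad QR=4Ar^2+O(Rr^{-\kappa}).
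\end{gathered}
\ee

We use the phase volume $d\lambda=dx\,dv/4\pi^2$. On rotation-invariant functions it equals $dr\,dv_r\,dR=dE\,dR\,dt$, where $t$ is the time along the radial motion. We fix a bounded, non-negative, rotation-invariant density $f_0\not\equiv0$ on $\{E\in I\}$.

In the slow time, \eqref{kin} describes the diffusion with generator $\eps^{-1}X+Q$. We start it from $f_0\,d\lambda$, restricted to the compact set $\Omega=\{r\ge r_c,\ E\in\bar I\}$, and stop it at the exit time $\tau_*$ from $\Omega$. We speak of {\it capture} if $r(\tau_*)=r_c$. For $\f(\tau,E)$ vanishing near $E_1$ and $E_2$ we put
$$
N(\f)=\EE\big[\f(\tau_*,E(\tau_*));\ \text{capture}\big].
$$

\begin{lemma}\label{l_dens}
The law of the process on $\{\tau<\tau_*\}$ has a density $f(\tau)$. Extended by zero, it satisfies $\nabla_vf\in L^2([0,T]\times\R^6)$ and
$$
\sup_{\tau\le T}\|f\|_\infty+\int_0^T\!\!\int\Gamma(f,f)\,d\lambda\,d\tau\le Ce^{CT}.
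$$
\end{lemma}
\begin{proof}
Modify the coefficients outside a neighbourhood of $\Omega$ so that $\nabla\Phi$, $a$, $b$ are smooth and bounded with all derivatives, $a$ is uniformly positive and $b$ has compact support. Let $\Theta\ge0$ be smooth and bounded, with zero set $\Omega$. Let $f_n$ be the density of the process killed at the rate $n\Theta$. By (4) and compactness, $-\dv_vb-n\Theta\le C+1$ everywhere for large $n$. So the maximum principle and the $L^2$-energy identity give the asserted bounds for $f_n$. By the Feynman--Kac formula $f_n\downarrow f$, and the bounds pass to the limit.
\end{proof}

Thus integration by parts in $v$ against $f$ produces no boundary terms. For $\Psi$ smooth on $[0,T]\times\Omega$, It\^o's formula reads
\be\label{ito}
\EE\,\Psi\big|_{\tau_*\wedge T}-\int_\Omega f_0\Psi(0)\,d\lambda=\int_0^T\!\!\int_\Omega f\,(\p_\tau+\eps^{-1}X+Q)\Psi\,d\lambda\,d\tau .
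\ee

\section{The averaged equation}

\subsection{Orbit integrals}
Let $\cO$ be the set of values of $(E,R)$ with $E\in I$ and $R>0$. We denote by $P(E,R)$ the radial period and by $\lan\cdot\ran=P^{-1}\oint\cdot\,dt$ the orbit average. We set
$$
d\mu=P\,dE\,dR,\qquad D(E,R)=\oint4Ar^2\,dt,\qquad D(E)=D(E,0).
$$

\begin{lemma}\label{l_orb}
There is $R_*>0$ such that for $R\le R_*$
$$
P\asymp1,\quad\lan r^{-\kappa}\ran\ls1,\quad\lan r^{-\kappa-1}\ran\asymp\lan\Gamma(E,E)\ran\asymp R^{-m},\quad D(E,R)=D(E)+O(R^{1/2}).
$$
The function $D(E)$ is positive and $C^2$-smooth.
\end{lemma}
\begin{proof}
We have $r^2v_r^2=2r^2(E-\Phi)-R$. The $r$-derivative of this function tends to $2$ as $r\to0$, so it lies in $[1,3]$ for $r\le r_*$, with a fixed small $r_*$. Hence the pericentre is $r_-\asymp R$, and $dt\asymp r(r-r_-)^{-1/2}dr$ for $r\le r_*$. So this part of the orbit contributes to $\oint r^{-s}dt$ an amount $\asymp1$ if $s<3/2$, and $\asymp R^{3/2-s}$ if $s>3/2$. On this part $\Gamma(E,E)\asymp r^{-\kappa-1}$.

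The part $r\ge r_*$ is traversed in bounded time and depends smoothly on $(E,R)$, up to $R=0$. Finally, the region $r\le R^{1/2}$ contributes $O(R)$ to $D(E,R)$ and to $D(E)$, while for $R^{1/2}\le r\le r_*$ the radial speeds of the two orbits have ratio $1+O(R^{1/2})$. The formula for $D(E)$ may be differentiated twice in $E$ by (2).
\end{proof}

For functions of $(E,R)$ we define
$$
Lu=\lan Qu\ran,\qquad\cB u=\lan b\cdot\nabla_vu\ran,\qquad\cE(u,u_1)=\int\lan\Gamma(u,u_1)\ran\,d\mu .
$$
Let $V$ be the closure, in the norm $(\|u\|^2_{L^2(\mu)}+\cE(u,u))^{1/2}$, of the smooth functions on $\bar\cO$ which vanish near $E=E_1,E_2$. We regard $-L$ as the operator of the form $\cE(u,u_1)-\int u_1\cB u\,d\mu$ on $V$. The vector field $\cB=\lan\beta|v|^2\ran\p_E+2R\lan\beta\ran\p_R$ has bounded coefficients, and $|\cB u|^2\ls\lan\Gamma(u,u)\ran$ by the Cauchy--Schwarz inequality. For $R\le R_*$, with $R_*$ decreased if necessary, \eqref{coef} and Lemma~\ref{l_orb} give
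\be\label{form}
\begin{gathered}
P\lan\Gamma(R,R)\ran=RD(E)+O(R^{3/2}),\qquad\lan\Gamma(E,R)\ran=O(R),\\
\lan\Gamma(u,u)\ran\asymp R^{-m}(\p_Eu)^2+R(\p_Ru)^2 .
\end{gathered}
\ee

\subsection{Lifting at the singular orbits}
The operator $L$ degenerates at the circular orbits and at $R=0$. Each degeneracy is removed by adding an angle.

Call a function on $\{R>0\}$ {\it tame} if it and each of its derivatives is bounded by a power of $1/R$. Let $\Phi_R=\Phi+R/2r^2$. Since $(rM)'\ge1$, we have $\Phi_R'=(r-r_o(R))\,g_0(r,R)$, where $r_o$ and $g_0\ge r^{-3}$ are tame. Put
$$
\xi=(r-r_o)\Big(2\int_0^1t\,g_0(r_o+t(r-r_o),R)\,dt\Big)^{1/2},\qquad\varpi=\p_r\xi=\Phi_R'/\xi .
$$
Then $\varpi$ and $1/\varpi$ are tame, so $(\xi,v_r,R)$ are tame coordinates. In them
$$
E=\tfrac12(\xi^2+v_r^2)+\Phi_R(r_o),\qquad X=\varpi\,(v_r\p_\xi-\xi\p_{v_r}).
$$
Let $O_t$ be the group of rotations generated by $X/\varpi$. Then $P=\int_0^{2\pi}\varpi^{-1}\circ O_t\,dt$. In particular $P\asymp1$ on all of $\cO$.

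\begin{lemma}\label{l_lift}
i) Let $Z(r,v_r,R)$ be smooth and vanish for $R\le\rho$. Then $X\chi=Z-\lan Z\ran$ has a solution $\chi$, linear in $Z$, which vanishes for $R\le\rho$ and satisfies $\|\chi\|_{C^l}\ls\rho^{-C_l}\|Z\|_{C^l}$.

ii) On functions of $(E,R)$, $L$ coincides with an elliptic operator $\hat L$ in the variables $(\xi,v_r,R)$. This operator commutes with $O_t$, has tame coefficients, and has ellipticity constant $\ge cR^C$.
\end{lemma}
\begin{proof}
i) Take $\chi=(2\pi)^{-1}\int_0^{2\pi}t\,\big[(Z-\lan Z\ran)/\varpi\big]\circ O_t\,dt$.

ii) Take $\hat Lu=P^{-1}\int_0^{2\pi}\big[\varpi^{-1}Q(u\circ O_{-t})\big]\circ O_t\,dt$. The principal symbol of $Q$ at a covector $(p_\xi,p_v,p_R)$ is at least $c\,[p_v^2+r^2R(p_R+p_\xi\p_R\xi)^2]$. After averaging over rotations, the first term controls $p_\xi^2+p_v^2$. The second then controls $p_R^2$, with the loss of a power of $R$.
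\end{proof}

Near $R=0$ we set $y=R^{(1-m)/2}$ and view a function of $(E,R)$ as an axially symmetric function on the cylinder $\{(E,\mathbf y)\in I\times\R^2:\ |\mathbf y|=y,\ R<R_*\}$. By \eqref{form},
\be\label{cyl}
\lan\Gamma(u,u)\ran\asymp R^{-m}|\nabla u|^2,\qquad d\mu\asymp R^m\,dE\,d\mathbf y .
\ee
So on the cylinder $\cE$ is the restriction of a uniformly elliptic, axially symmetric form with measurable coefficients.

In both lifts the elements of $V$ become the invariant $H^1$-functions which vanish at $E=E_1,E_2$. Weak solutions become weak solutions, since test functions may be averaged over rotations. In particular $V$ is compactly embedded in $L^2(\mu)$.

We use the De Giorgi--Nash--Moser theory in the following form \cite[Theorems 8.17--8.19, 8.24, 8.25, 8.29]{GT}. Consider a uniformly elliptic equation in divergence form in $\R^3$, with bounded lower order coefficients and right-hand side $\dv F_1+F_0$, where $F_1\in L^\infty$, $F_0\in L^{7/4}$. Its weak solutions obey local $L^\infty$ and H\"older estimates, also up to a smooth part of the boundary on which they vanish. Non-negative supersolutions of the homogeneous equation are positive or vanish identically, and in the absence of zero order terms subsolutions obey the strong maximum principle.

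\subsection{The boundary condition}
Call $\alpha>0$ {\it admissible} if $\alpha(q)\ls1+q$ and $\log\alpha$ is a Lipschitz function of $\log q$. Let $\cO_c=\cO\cap\{R>R_c(E)\}$, let $V_c$ consist of the restrictions to $\cO_c$ of the elements of $V$, and let $\cE_c$ be the form $\cE$ integrated over $\cO_c$. The averaged equation with condition \eqref{ck} is the problem of finding $\bar f\in L^2_{loc}(\R_+,V_c)$ such that $\bar f(0)=\bar f_0:=\lan f_0\ran$ and
\be\label{robin}
\frac d{d\tau}\int_{\cO_c}\bar fu\,d\mu+\cE_c(\bar f,u)-\int_{\cO_c}\bar f\,\cB u\,d\mu+\int_I\frac{D(E)}{\alpha(q(E))}\,\bar fu\big|_{R=R_c}dE=0
\ee
for all $u\in V_c$. Its capture flux is
$$
\bar N(\f)=\int_0^\infty\!\!\int_I\frac{D(E)}{\alpha(q(E))}\,\bar f\big|_{R=R_c}\,\f(\tau,E)\,dE\,d\tau .
$$
By \eqref{form} and the Cauchy--Schwarz inequality,
\be\label{trace}
\int_I\sup_{R_c\le R\le R_*}|u(E,R)|^2\,dE\ls\log(1/R_c)\,\|u\|_{V_c}^2 .
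\ee
So by Lions' theorem \eqref{robin} has a unique solution. The last term in \eqref{robin} is a non-negative form, whence $\int_0^T\|\bar f\|_{V_c}^2d\tau\le Ce^{CT}$. Testing with $\min(\bar f,0)$ shows that $\bar f\ge0$. Testing with $\min(\bar f/t,1)$ and letting $t\to0$ shows that the mass $\int\bar f\,d\mu$ does not increase, and that the total flux after any moment is at most the mass at that moment.

\section{The boundary layer}\label{s_bl}

\subsection{The function $\alpha$}
Let
$$
K(z)=\sum_{n\ge1}\frac{1-e^{-|z|^2/n}}n-2\gamma,\qquad K_q(z)=\log q+K(z/\sqrt q).
$$
Up to a constant, $K$ is the potential kernel of the planar Gaussian random walk.

\begin{proposition}\label{p_alpha}
Problem \eqref{alpha} has a unique minimiser $\omega$. Let $h=\alpha(q)+K_q*\omega$. Then

i) $h>0$, $\ h=q\omega$ on $\D$, $\ h=S_q(h\mathbf 1_{\D^c})$, and $h(z)-\log|z|^2\to\alpha(q)$ as $z\to\infty$;

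ii) $\alpha(q)\le\alpha(tq)\le t^2\alpha(q)$ for $t\ge1$, and $\alpha_B(q/2)\le\alpha(q)\le\alpha_B(q)\le q+\frac12$; in particular $\alpha$ is admissible;

iii) $0<q-\log q+2\gamma-\alpha(q)\le C/q$.
\end{proposition}
\begin{proof}
By Newton's theorem the first term in \eqref{alpha} equals
$$
\int_0^1\Big(\int_{|z|^2\le s}\omega\,dz\Big)^2\frac{ds}s\ge0 .
$$
The function $w(t)=\frac12+\frac12(\coth\frac t2-\frac2t)$ is concave and increases from $\frac12$ to $1$. So the functional is a bounded coercive quadratic form, and the minimiser exists and is unique. The first inequalities in ii) follow from $w(s)\le w(ts)\le tw(s)$. If $w$ is replaced by $1$, the minimiser is a multiple of $I_0(2|z|/\sqrt q)$ and the minimum is $\alpha_B(q)$. The trial function $\mathbf 1_\D$ gives $\alpha_B(q)\le q+\frac12$. This proves ii).

Next, $1-w(t)=\lim_{n\to\infty}\big(\int_0^ne^{-st}ds-\sum_{l=1}^ne^{-lt}\big)$, and $S_s$ has the kernel $s^{-1}e^{-|z|^2/s}$. Since $\int_0^ne^{-|z|^2/s}ds/s=\log n-\log|z|^2-\gamma+o(1)$, the operator $(1-w)(-\Delta/4)$ has the kernel $K(z)-\log|z|^2$. Its symbol is smooth and of order $-2$, so this kernel and its derivatives decay at infinity faster than any power. The function $K$ itself is smooth. Therefore
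\be\label{K}
|\nabla^lK|\ls(1+|z|)^{-l}\quad(l\ge1),\qquad\Delta K\in L^1 .
\ee

With $\mathsf T=-\frac q4\Delta$ we have thus shown that
$$
h-q\omega=\alpha(q)+\log|\cdot|^2*\omega-q\,w(\mathsf T)\omega .
$$
The Euler--Lagrange equation says that the right-hand side vanishes on $\D$. So it equals $h\mathbf 1_{\D^c}$. Since $\mathsf T(\log|\cdot|^2*\omega)=-q\omega$, the operator $1-e^{-\mathsf T}$ maps it to $-q\omega$. That is, $S_q(h\mathbf 1_{\D^c})=h$. The behaviour of $h$ at infinity follows from that of $K$. In particular $h$ attains a minimum $h_{\min}$. If $h_{\min}\le0$, then $h\mathbf 1_{\D^c}\ge h_{\min}$, strictly so near infinity, and hence $h>h_{\min}$ everywhere. This contradiction proves i).

Finally, integrate $h=q\omega$ over $\D$:
$$
q=\alpha(q)+\log q+\iint_{\D\times\D}K\big((z-z')/\sqrt q\big)\,\omega(z')\,dz\,dz' .
$$
Since $\omega$ is a probability density and $0<K(z)+2\gamma\ls|z|^2$ for $z\ne0$, this gives iii).
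\end{proof}

\subsection{The scales}\label{ss_scales}
We use three small parameters
$$
\nu=\eps^{\delta_1},\qquad\eta=\nu^{n_0},\qquad\rho=\eta^{n_0},
$$
and assume that $\eps^{1+\delta_1}\le r_c\le\eps^\theta$. Then $\eps\ls q\ls1/\nu$ and $\log(1/\eps)\ls1/\nu$.

Below we meet finitely many error terms of the forms $\eta^c\nu^{-C}$, $\rho^c\eta^{-C}$ and $\eps\rho^{-C}$, with exponents independent of $n_0$ and $\delta_1$. We fix $n_0$ so large that all terms of the first two forms are $\le\nu$. Then we fix $\delta_1$ so small that the terms of the third form are $\le\nu$, and that $\rho^3\ge\eps^{\theta/2}$. We always assume that $\eps$ is small enough.

Let $\{\chi_i(E)\}$ be a partition of unity on $\bar I$, with supports of length $\ls\eta$, with bounded overlap, and with $|\chi_i^{(l)}|\ls\eta^{-l}$. Let $q_i$ be a value of $q$ on the support of $\chi_i$. Let $\ell(R)$ be defined by $R\ell'=j_\rho$ and $\ell=\log R$ for $R\ge\rho$. For an admissible $\alpha$ we set
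$$
\tilde\alpha=\sum\chi_i\,\alpha(q_i),\quad\tilde\Lambda=\tilde\alpha-\log R_c,\quad\Lambda_\rho=\tilde\Lambda(E)+\ell(R),\quad\Lambda_*=\tilde\Lambda(E_1).
$$
Since $\log q(E)$ and $\log R_c(E)$ are uniformly Lipschitz,
\be\label{Lam}
\tilde\alpha=(1+O(\eta))\,\alpha(q(E)),\qquad|\tilde\Lambda'|\ls\tilde\Lambda\asymp\Lambda_\rho\asymp\Lambda_*\ls1/\nu .
\ee
Here $\Lambda_\rho\asymp\tilde\Lambda$ because $R_c\le\rho^3$.

\subsection{Main lemmas}
In this subsection $\alpha$ is the function \eqref{alpha}. First we smooth the jump of $h\mathbf 1_{\D^c}$.

\begin{lemma}\label{l_prof}
Let $\eps\ls q\ls1/\nu$. There are smooth radial functions $h_0,e$ on $\R^2$ such that $H=S_{\sigma q}h_0+\zeta e$ has the following properties for $\sigma,\zeta\in[0,1]$.

i) $h_0=0$ near $\{|z|\le1\}$, $\ S_qh_0+e=h_0$ near $\{|z|\ge1\}$, and $\|e\|_{L^1}\ls\nu q$.

ii) For $|z|\le1/\eps$,
$$
|H|+|\p_\sigma H|+|\p_\sigma^2H|\ls\nu^{-C},\qquad|\nabla^2H|+|\nabla^2\p_\sigma H|\ls\nu^{-C}\mathfrak m(z),
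$$
where $\mathfrak m$ is radial, does not depend on $\sigma,\zeta$, and $\int_{|z|\le1/\eps}\mathfrak m\,dz\ls\log(1/\eps)$.

iii) For $|z|^2\ge\eps^{-\theta/2}(1+q)$ the function $H-\alpha(q)-\log|z|^2$ and its derivatives are $O(\eps^\infty)$.
\end{lemma}
\begin{proof}
Let $d=\min(1,\sqrt q)$ and $\cA=\{\,||z|-1|\le d/2\}$. We claim that
\be\label{ann}
|\nabla^lh|\ls(1+q)\,d^{1-l}\quad\text{on }\cA,\qquad l\ge0 .
\ee
The measure $\omega\,dz$ is a mixture of uniform probability measures on circles centred at $0$. For $|z|\ge1/2$ and $l\ge2$, the mean of $(\sqrt q+|z-z'|)^{-l}$ over such a circle is $\ls q^{(1-l)/2}$. By \eqref{K} this gives \eqref{ann} for $l\ge2$. As $h$ is radial and $\|\Delta h\|_{L^1}\ls1$, we have $|\nabla h|\ls1/|z|$, which is the case $l=1$. Since $h>0$ and $\int_\D h\,dz=q$, at some point of $\cA$ we have $h\ls q/d$. The case $l=0$ follows.

Put
$$
\vartheta=j\Big(\frac{||z|-1|}{\nu d}\Big),\qquad h_1=\vartheta h,\qquad h_0=h_1\mathbf 1_{\D^c},\qquad e=h_1-S_qh_0 .
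$$
By Proposition~\ref{p_alpha}, $e=(\vartheta-1)h+S_q\big((1-\vartheta)h\mathbf 1_{\D^c}\big)$. Since $(1+q)d^2\asymp q$, \eqref{ann} gives i).

Let $\mathfrak m=(d+|\cdot|)^{-2}*(\omega+d^{-1}\mathbf 1_\cA)$. It satisfies the integral bound in ii). Moreover $\mathfrak m\ls d^{-2}$ everywhere, and $\mathfrak m\gtrsim1/d$ on $\cA$. Using \eqref{ann} on $\cA$ and \eqref{K} outside it, we get
$$
|\nabla^lh_0|+|\nabla^lh_1|\ls\nu^{-l}(1+q)\,d^{2-l}\,\mathfrak m,\qquad l\ge2 .
$$
The inequality $(d+|z-z'|)^{-2}\le(1+|z'|/d)^2(d+|z|)^{-2}$ implies $S_{\sigma q}\mathfrak m\ls(1+q)\mathfrak m$. Also $\p_\sigma H=\frac q4\Delta S_{\sigma q}h_0$ and $0<h\ls\nu^{-1}\log(2+|z|)$. These relations give ii).

For $|z|>1$ Newton's theorem gives $h-\alpha(q)-\log|z|^2=(K_q-\log|\cdot|^2)*\omega$, and this kernel decays rapidly on the scale $\sqrt q$. The functions $h_0,h_1$ equal $h$ for $|z|\ge2$. Finally $S_t\log|z|^2-\log|z|^2=\int_{|z|^2/t}^\infty e^{-s}ds/s$. Together with the Gaussian decay of the kernel of $S_t$ this proves iii).
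\end{proof}

The variable $\sigma$ will be the fraction of $D(E)$ that remains to be accumulated before the next pericentre. We define it on the tube $R\le2\rho$ as a function of $(r,v_r)$. Let $r_0=\rho^{1/4}$, $E^0=\frac12v_r^2+\Phi(r)$ and $c_0(r,E)=4Ar^2j(r/r_0)$. For $r\ge r_0/4$ we have $E-E^0=R/2r^2\ls\rho^{1/2}$. There we follow the collision orbit through $(r,v_r)$ until it reaches $r=0$, and set
$$
\sigma=\frac1{D_0(E^0)}\int c_0(r(t),E^0)\,dt,\qquad D_0=\oint c_0\,dt=D+O(r_0^2).
$$
For $r\le r_0/2$ we set $\sigma=\mathbf 1_{v_r>0}$, which agrees with the formula above. We also set $\zeta=\mathbf 1_{v_r>0}\,(1-j(2r/r_0))$. Both functions are smooth in the tube except at the pericentres, where $r\ls\rho$.

\begin{lemma}\label{l_clock}
In the tube, away from the pericentres, $\nabla_v\zeta=0$ and
$$
D(E)X\sigma=-4Ar^2+O(\rho^{1/8}),\quad\Gamma(\sigma,\sigma)+|Q\sigma|\ls r^{-\kappa-1},\quad|\Gamma(\sigma,R)|\ls Rr^{-\kappa}.
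$$
\end{lemma}
\begin{proof}
For $r\le r_*$ and $v_r<0$ we have
$$
D_0\sigma=\int_0^rc_0(s,E^0)\,\big(2(E^0-\Phi(s))\big)^{-1/2}ds,
$$
and for $v_r>0$ this integral equals $D_0(1-\sigma)$. It has two bounded derivatives in $E^0$, and $\p_{v_r}E^0=v_r=O(r^{-1/2})$. For $r\ge r_*$ the function $\sigma$ has bounded derivatives, by smoothness of the flow. So $|\p_{v_r}^l\sigma|\ls r^{-l/2}$ for $l=1,2$. As $\Gamma(\sigma,R)=2Bv_rR\,\p_{v_r}\sigma$, the last two estimates follow.

For $r\ge r_0/4$ we have $X\sigma=-c_0(r,E^0)/D_0(E^0)+Rr^{-3}\p_{v_r}\sigma$. The last term is $O(\rho r_0^{-7/2})=O(\rho^{1/8})$. It remains to note that $Ar^2\ls r_0^{1/2}=\rho^{1/8}$ for $r\le r_0$.
\end{proof}

\begin{lemma}\label{l_key}
There is a smooth function $Y$ on $\Omega$, supported in $\{R\le2\rho\}$, such that $|Y|\ls\nu^{-C}$ and $Y=\Lambda_\rho$ on $\{r=r_c,\ v_r\le0\}$, with the following property. If $G(\tau,E)$ satisfies
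\be\label{G}
|\p_\tau G|\ls1,\qquad|\p_E^lG|\ls\eta^{-l}\quad(l=0,1,2),
\ee
then for each $\tau$
$$
\int_\Omega\big|(\p_\tau+\eps^{-1}X+Q)(GY)-4Ar^2j_\rho'\,G\big|\,d\lambda\ls\nu .
$$
\end{lemma}
\begin{proof}
{\bf Step 1:} Construction. Let $H_i$ be the function of Lemma~\ref{l_prof} with $q=q_i$. We evaluate it at the functions $\sigma,\zeta$ above and at $|z|^2=R/R_c(E)$. Put
$$
Y=(1-j_{2\rho}(R))\sum\chi_i(E)Y_i,\qquad Y_i=\alpha(q_i)-\log R_c(E)+\ell(R)-H_i .
$$
For $r\le r_0/4$ we have $H_i=h_0$ if $v_r<0$ and $H_i=S_{q_i}h_0+e$ if $v_r>0$. At a pericentre in $\Omega$ we have $R\ge R_c$, so near it the two expressions coincide by Lemma~\ref{l_prof}.i). Thus $Y$ is smooth on $\Omega$. If $r=r_c$ and $v_r\le0$, then $R\le R_c$ and $H_i=0$, so $Y=\Lambda_\rho$.

For $\rho\le R\le2\rho$ the functions $Y_i$ and their derivatives are $O(\eps^\infty)$ by Lemma~\ref{l_prof}.iii), so this region is negligible. By the bounded overlap it suffices to fix $E$ and $i$, and to estimate the integral in $dR\,dt$ over $R\le\rho$ for the single term $Z=G\chi_iY_i$.

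{\bf Step 2:} The collision operator. Regard $Z$ as a function of $(\tau,E,R,\sigma,\zeta)$. Set $\mathfrak n=\nu^{-C}(\mathfrak m/R_c+1/\rho)$, so that $\int_0^\rho\mathfrak n\,dR\ls\nu^{-C'}$. The Hessian of a radial function $u(s)$, $s=|z|^2$, has the eigenvalues $2u'$ and $2u'+4su''$. Hence Lemma~\ref{l_prof}.ii) gives
$$
|\p_RY_i|+R|\p_R^2Y_i|+|\p_\sigma\p_RY_i|\ls\mathfrak n .
$$
On $H_i$ the derivative $\p_E$ acts as $-(R_c'/R_c)R\p_R$, and $R_c'/R_c$ is bounded together with its derivative. So, with $\p$ standing for $\p_E$ or $\p_\sigma$,
$$
|\p_\tau Z|+|\p Z|+|\p\p Z|\ls\eta^{-2}(\nu^{-C}+R\mathfrak n),\qquad|\p\p_RZ|\ls\eta^{-1}\mathfrak n .
$$
By the chain rule, \eqref{coef} and Lemma~\ref{l_clock},
$$
\big|(\p_\tau+Q)Z-4Ar^2\p_R(R\p_RZ)\big|\ls\eta^{-2}r^{-\kappa-1}(\nu^{-C}+R\mathfrak n).
$$
By Lemma~\ref{l_orb} the integral of the right-hand side is $\ls\eta^{-2}\nu^{-C'}\rho^{1-m}\le\nu$.

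{\bf Step 3:} Cancellation. On $H_i$ we have $\p_RR\p_R=\Delta/4R_c$, while $\p_R(R\ell')=j_\rho'$. Since $\eps^{-1}=D/(qR_c)$,
\begin{multline*}
\eps^{-1}XY_i+4Ar^2\p_R(R\p_RY_i)-4Ar^2j_\rho'\\
=-\Big(\frac{q_i}qD\,X\sigma+4Ar^2\Big)\frac{\Delta S_{\sigma q_i}h_0}{4R_c}-Ar^2\zeta\,\frac{\Delta e}{R_c}-\eps^{-1}e\,X\zeta .
\end{multline*}
We have $q_i/q=1+O(\eta)$, and $Ar^2\zeta\ls\rho^{1/8}$. So by Lemma~\ref{l_clock} the first two terms are $O((\eta+\rho^{1/8})\mathfrak n)$, and their integral is $\ls\nu$. Since $\oint|X\zeta|\,dt\le1$, the integral of the modulus of the last term is at most $\eps^{-1}R_c\|e\|_{L^1}\ls\eps^{-1}R_c\,\nu q_i\ls\nu$.
\end{proof}

\section{An auxiliary equation}

Let $\alpha$ be any admissible function. We define a killing rate and a profile on $\cO$ by
$$
k=\frac{\lan4Ar^2\ran\,j_\rho'(R)}{\Lambda_\rho},\qquad p=\frac{\Lambda_\rho}{\Lambda_*}\asymp1 .
$$
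Then $k\ge0$ is supported in $\{\rho/2\le R\le\rho\}$, and $\int k\,d\mu\ls1/\Lambda_*$. The rate is chosen so that $p$ nearly solves $(L-k)p=0$.

\begin{lemma}\label{l_hold}
Let $s\in V$, $|s|\le1$, and let
$$
\cE(s,u)+\int ksu\,d\mu=\cE(\f,u)+\int(c_1u\,\cB s+c_2s\,\cB u+Zu)\,d\mu\qquad\forall u\in V,
$$
where $\f=\f(E)$ and $|\f'|,|Z|,|c_1|,|c_2|\le1$. Then $g=s/p$ satisfies $\|g\|_{C^c}\le C$ on $\{E\in\bar I,\ R\le R_*/2\}$.
\end{lemma}
\begin{proof}
We work on the cylinder and use \eqref{cyl}. Let $u$ be supported in $\{R<R_*\}$. Take $pu$ as a test function and put $u_1=pgu$. Then
$$
\cE(s,pu)+\int ks\,pu\,d\mu=\int p^2\lan\Gamma(g,u)\ran\,d\mu+\Big[\cE(p,u_1)+\int kp\,u_1\,d\mu\Big].
$$
We have $|\p_Ep|\ls1$, $\ \p_Rp=j_\rho/(\Lambda_*R)$ and $kp\,d\mu=\Lambda_*^{-1}D(E,R)j_\rho'\,dE\,dR$. By \eqref{form}, the main part of the bracket is
$$
\Lambda_*^{-1}\int D(E)\,(j_\rho\,\p_Ru_1+j_\rho'\,u_1)\,dE\,dR=0 .
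$$
The remainder is bounded by a constant times
$$
\int\Big(R^{1/2}|\p_Ru_1|+|\p_Eu_1|+|\lan\Gamma(E,u_1)\ran|+R^{-1/2}|u_1|\Big)dE\,dR .
$$
Since $R^{1/2}\ls y$, this is $\ls\int(|\nabla u_1|+|u_1|/y)\,dE\,d\mathbf y$. Also $|\nabla p|\ls1/y$ and $|g|\ls1$. The right-hand side of the equation is treated by \eqref{cyl} and the bound $|\cB u|^2\ls\lan\Gamma(u,u)\ran$. Altogether, $g$ solves
$$
\dv(\mathsf A\nabla g)+\mathsf c\cdot\nabla g=\dv F_1+F_0,\qquad\mathsf A\asymp\mathrm{Id},\quad|\mathsf c|+|F_1|\ls1,\quad|F_0|\ls1/y .
$$
The function $1/y$ belongs to $L^{7/4}$ on the cylinder, and $g=0$ at $E=E_1,E_2$. So the H\"older estimate applies. It gives the claim, since $y$ is a H\"older function of $R$.
\end{proof}

Let $T\ge1$, let $\f\in C_0^\infty([0,T)\times I)$, and let $\psi\in C^\infty([0,T]\times\bar\cO)$ vanish near $\tau=T$. Assume that $\|\f\|_{C^6}+\|\psi\|_{C^6}\le1$. Until the end of Section~\ref{s_av} the implied constants may contain a factor $e^{CT}$. Let $U$ be the weak solution of
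\be\label{U}
\p_\tau U+LU+k(\f-U)+\psi=0,\qquad U(T)=0,\quad U(\tau)\in V .
\ee
Its time derivatives solve the same problem with differentiated data. So by the maximum principle $|\p_\tau^lU|\ls1$ for $l\le5$.

For each $\tau$ we may now regard \eqref{U} and its time derivatives as elliptic equations. In the region $R\ge\rho/64$ we lift them by Lemma~\ref{l_lift}.ii). On balls of radius $\rho^C$, after a linear change of variables, $\hat L$ is a small perturbation of the Laplacian, and the boundary $E=E_1,E_2$ is nearly flat. So the $W^{2,p}$ and Schauder estimates show that $U$ is smooth for $R\ge\rho/32$, $E\in\bar I$, and that there
\be\label{sch}
\|U\|_{C^4}+\|\p_\tau U\|_{C^2}\ls\rho^{-C}.
\ee

\begin{lemma}\label{l_flat}
There is $G\in C_0^\infty([0,T)\times I)$, satisfying \eqref{G}, such that the functions
$$
\tilde U=\f-\Lambda_\rho G,\qquad U^\flat=j_{\rho/16}\,U+(1-j_{\rho/16})\,\tilde U
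$$
obey, for each $\tau$,
$$
\sup_{R\le2\rho}|U-\tilde U|\ls\eta^c,\qquad|\p_\tau U^\flat|\ls1,\qquad\int_{R\le\rho/8}\lan\Gamma(U^\flat,U^\flat)\ran\,d\mu\ls\eta^{2c}.
$$
\end{lemma}
\begin{proof}
After normalisation, Lemma~\ref{l_hold} applies to $s=\f-U$, with $c_1=1$, $c_2=0$ and $Z=-\cB\f-\p_\tau U-\psi$. So $g=s/p$ is H\"older continuous, and $|\p_\tau g|\ls1$. Replace $g(\tau,E,0)$ by zero within $2\eta$ of $E_1$ and $E_2$, mollify it in $E$ at the scale $\eta$, and call the result $\Lambda_*G$. Then \eqref{G} holds, even for $\Lambda_*G$. Since $W:=U-\tilde U=p(\Lambda_*G-g)$, the first two bounds follow.

For $R\le\rho/2$ the function $\tilde U$ does not depend on $R$, and $|\p_E\tilde U|\ls1/\eta$. So its energy in this region is $\ls\eta^{-2}\rho^{1-m}$. By \eqref{form}, $\cE(j_t,j_t)\ls1$ for every $t\le\rho$. Test \eqref{U} with $J^2W$, where $J=1-j_{\rho/4}$. As $kJ=0$, the usual Caccioppoli argument gives
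$$
\int J^2\lan\Gamma(W,W)\ran\,d\mu\ls\eta^{-2}\rho^{1-m}+\sup_{R\le\rho}|W|^2+\rho\ls\eta^{2c},
$$
where we decrease $c$ and increase $n_0$ if needed. It remains to write $U^\flat=\tilde U+j_{\rho/16}W$.
\end{proof}

\section{The averaging theorem}\label{s_av}

We show that both problems are approximated by \eqref{U}. Below $\iota=j_{\rho/8}$. Note that $U^\flat=U$ on the support of $\iota$, that $\iota k=k$, and that
\be\label{match}
k(\f-U)-k\Lambda_\rho G=k(\tilde U-U)=O(\eta^ck).
\ee

\begin{proposition}\label{p_kin}
If $\alpha$ is given by \eqref{alpha}, then
$$
N(\f)+\int_0^T\!\!\int_\Omega f\psi\,d\lambda\,d\tau=\int\bar f_0\,U(0)\,d\mu+O(\nu).
$$
\end{proposition}
\begin{proof}
Apply \eqref{ito} to $\Psi=U^\flat+GY$, which is smooth on $\Omega$. This function vanishes for $\tau=T$ and for $E=E_1,E_2$. At a point of capture $v_r\le0$ and $R\le R_c<\rho/32$, so there $\Psi=\tilde U+G\Lambda_\rho=\f$. Moreover $\Psi=U$ for $R\ge2\rho$. Hence the left-hand side of \eqref{ito} is $N(\f)-\int\bar f_0U(0)\,d\mu+O(\rho\nu^{-C})$.

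Consider the right-hand side. We have $XU^\flat=0$. Integrating by parts in $v$, and using Lemmas~\ref{l_dens} and~\ref{l_flat} and the bound $\lan b\cdot a^{-1}b\ran\ls1$, we get
$$
\iint(1-\iota)f\,(\p_\tau+Q)U^\flat=\iint\Big[(1-\iota)f\,(\p_\tau+b\cdot\nabla_v)U^\flat-\Gamma\big((1-\iota)f,U^\flat\big)\Big]=O(\eta^c).
$$
So by Lemma~\ref{l_key} the right-hand side of \eqref{ito} equals
$$
\iint fZ+O(\nu),\qquad Z=\iota\,(\p_\tau+Q)U+4Ar^2j_\rho'\,G .
$$

The function $Z$ vanishes for $R\le\rho/16$, and all orbits with larger $R$ lie in $\Omega$. Let $X\chi=Z-\lan Z\ran$, as in Lemma~\ref{l_lift}.i). Formula \eqref{ito} for $\eps\chi$, together with \eqref{sch}, shows that $\iint f(Z-\lan Z\ran)=O(\eps\rho^{-C})$. Finally, by \eqref{U} and \eqref{match},
$$
\lan Z\ran=-\iota\psi-k(\f-U)+k\Lambda_\rho G=-\iota\psi+O(\eta^ck).
$$
Since $f$ is bounded and $\int k\,d\mu\ls1$, the assertion follows.
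\end{proof}

\begin{proposition}\label{p_rob}
For any admissible $\alpha$,
$$
\bar N(\f)+\int_0^T\!\!\int_{\cO_c}\bar f\psi\,d\mu\,d\tau=\int\bar f_0\,U(0)\,d\mu+O(\nu).
$$
\end{proposition}
\begin{proof}
Test \eqref{robin} with $\bar\Psi=U^\flat+G\bar Y$, where $\bar Y=\ell(R)-\log R$. The function $\bar Y$ vanishes for $R\ge\rho$, is $O(\log(1/\eps))$ on $\cO_c$, and $R\p_R\bar Y=j_\rho-1$. At $R=R_c$ we have $\bar\Psi=\f-G\tilde\alpha$. Therefore
\be\label{weak}
\int_0^T\Big\{\cE_c(\bar f,\bar\Psi)-\int\bar f(\p_\tau+\cB)\bar\Psi\,d\mu-\int_I\frac{D\tilde\alpha}\alpha\,G\bar f\big|_{R_c}dE\Big\}d\tau+\bar N(\f)=\int\bar f_0\bar\Psi(0)\,d\mu,
\ee
and the right-hand side is $\int\bar f_0U(0)\,d\mu+O(\nu)$.

To find the contribution of $U^\flat$ to the first two terms in braces, split $\bar f=\iota\bar f+(1-\iota)\bar f$. By \eqref{U} the first part gives $\int\iota\bar f\,(k(\f-U)+\psi)\,d\mu$. By Lemma~\ref{l_flat} and \eqref{trace} the second part gives $O(\nu\|\bar f\|_{V_c})$.

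By \eqref{form} and the Cauchy--Schwarz inequality, the contribution of $G\bar Y$ is
$$
\int DG\,(j_\rho-1)\,\p_R\bar f\,dE\,dR=\int_IDG\bar f\big|_{R_c}dE-\int DG\,j_\rho'\,\bar f\,dE\,dR,
$$
where $D=D(E)$, up to an error $\ls\eta^{-1}\rho^{(1-m)/2}\log(1/\eps)\|\bar f\|_{V_c}$.

By \eqref{Lam} and \eqref{trace}, the boundary integral here cancels the third term in braces in \eqref{weak}, up to $O(\nu\|\bar f\|_{V_c})$. The last integral is $\int k\Lambda_\rho G\bar f\,d\mu+O(\nu\|\bar f\|_{V_c})$, by Lemma~\ref{l_orb} and \eqref{trace}. By \eqref{match} and \eqref{trace} it cancels $\int k(\f-U)\bar f\,d\mu$ with the same accuracy. What remains in braces is $\int\bar f\psi\,d\mu+O(\nu\|\bar f\|_{V_c})$. We integrate in $\tau$ and use the energy bound for $\bar f$.
\end{proof}

Subtracting the two relations, once with $\psi=0$ and once with $\f=0$, we obtain the following result for any $\delta\le\delta_1/2$.

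\begin{theorem}\label{t_main}
Let Assumption~\ref{ass} hold, let $\theta\in(0,1]$, and let $\alpha$ be given by \eqref{alpha}. There are $\delta,\eps_0,C>0$ such that for $\eps\le\eps_0$, for $r_c$ satisfying \eqref{range}, and for $T\ge1$,
\begin{gather*}
|N(\f)-\bar N(\f)|\le Ce^{CT}\eps^{2\delta}\|\f\|_{C^6},\\
\Big|\int_0^T\Big(\int_\Omega f\psi\,d\lambda-\int_{\cO_c}\bar f\psi\,d\mu\Big)d\tau\Big|\le Ce^{CT}\eps^{2\delta}\|\psi\|_{C^6}.
\end{gather*}
Here $\f\in C_0^\infty([0,T)\times I)$, and $\psi\in C^\infty([0,T]\times\bar\cO)$ vanishes near $\tau=T$.
\end{theorem}

\section{Stationary solutions}

Now let $\f=\f(E)\in C_0^\infty(I)$. Then $N(\f)$ and $\bar N(\f)$ count the captures over all times. By Duhamel's formula they are also the stationary capture rates when stars are injected with density $f_0$ per unit of slow time.

\begin{lemma}\label{l_decay}
We have $\|e^{\tau(L-k)}\|_{L^2(\mu)\to L^2(\mu)}\le Ce^{-c\tau}$ for every bounded $k\ge0$, with constants independent of $k$.
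\end{lemma}
\begin{proof}
Since $0\le e^{\tau(L-k)}\le e^{\tau L}$, we may take $k=0$. The semigroup $e^{\tau L}$ is positive and analytic, and $L$ has compact resolvent. If the semigroup did not decay exponentially, the Krein--Rutman theorem would give a non-zero $u\in V$ with $u\ge0$ and $Lu=tu$, $t\ge0$. By the local estimates in the two lifts, $u$ is continuous on $\bar\cO$. It attains a positive maximum, at a point which is interior in one of the lifts. By the strong maximum principle $u$ is constant. This is impossible since $u=0$ at $E=E_1$.
\end{proof}

Let $F=(-L^*)^{-1}\bar f_0$, with the adjoint taken in $L^2(\mu)$. This is the stationary averaged density without capture. By the local estimates in the two lifts, $F$ is bounded and continuous up to $R=0$, and $F(E,0)>0$ for $E\in I$. For the same reason $(-L)^{-1}1$ and $(-L^*)^{-1}1$ are bounded.

\begin{theorem}\label{t_stat}
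Under the assumptions of Theorem~\ref{t_main}, with a possibly smaller $\delta>0$, the following holds for each $\f\in C_0^\infty(I)$, uniformly in the range \eqref{range}.

i) $|N(\f)-\bar N(\f)|\le C\eps^{2\delta}\|\f\|_{C^6}$.

ii) If $\f\ge0$ and $\f\not\equiv0$, then \eqref{res2} holds as $\eps\to0$, and $N(\f)=(1+O(\eps^\delta))\bar N(\f)$.

iii) Let $r_c=c_*\eps$ with a fixed $c_*>0$, and let $q_0=D(E)/2c_*$. Let $\bar N^\circ$ be the flux for problem \eqref{robin} with $\alpha$ replaced by a positive $C^1$-function $\alpha^\circ$. Then
$$
\lim_{\eps\to0}(\log\eps)^2\big(N(\f)-\bar N^\circ(\f)\big)=\int_ID(E)F(E,0)\f(E)\,\big(\alpha^\circ(q_0)-\alpha(q_0)\big)\,dE .
$$
In particular, if i) holds with $\bar N^\circ$ in place of $\bar N$ for all $\f$ and $c_*$, then $\alpha^\circ=\alpha$.
\end{theorem}
\begin{proof}
{\bf Step 1:} Infinite time. Let $\|\f\|_{C^6}\le1$ and $T\ge3$. Apply Propositions~\ref{p_kin} and~\ref{p_rob} with zero in place of $\f$ and with $\psi(\tau)\ge0$ a bump of integral one, supported in $(T-2,T-1)$. By Lemma~\ref{l_decay}, $\|U(0)\|_{L^2}\ls e^{-cT}$. The masses of $f$ and $\bar f$ do not increase, so at time $T-1$ both are $\ls e^{-cT}+e^{CT}\nu$. This also bounds the fluxes after time $T-1$.

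Next apply the two propositions with $\psi=0$ and with $\f$ cut off smoothly between the times $T-1$ and $T$. Let $U_\infty=(k-L)^{-1}k\f$. Since $0\le(k-L)^{-1}k\le1$, we have $|U(0)-U_\infty|\le e^{(T-1)(L-k)}1$. Choosing $T$ to be a small multiple of $\log(1/\nu)$, we get
\be\label{inf}
N(\f)=\int\bar f_0U_\infty\,d\mu+O(\nu^c),\qquad\bar N(\f)=\int\bar f_0U_\infty\,d\mu+O(\nu^c).
\ee
The second relation holds for every admissible $\alpha$, with the corresponding $k$. This proves i), with $2\delta=\min(c,1)\delta_1$.

{\bf Step 2:} The leading term. Put $s=\f-U_\infty$ and $g=s/p$. Then $-LU_\infty=ks$, so
$$
\int\bar f_0U_\infty\,d\mu=\int Fks\,d\mu=\frac1{\Lambda_*}\int F\,D(E,R)\,j_\rho'\,g\,dE\,dR .
$$
As $(-L^*)^{-1}1$ is bounded, $\int|U_\infty|\,d\mu\ls\int k\,d\mu\to0$. For each fixed $R>0$ we have $p-\tilde\Lambda/\Lambda_*\to0$. So $g-\f\Lambda_*/\tilde\Lambda\to0$ in measure. By Lemma~\ref{l_hold} and \eqref{Lam} these functions are equicontinuous on $\{R\le R_*/2\}$, so there the convergence is uniform. Hence
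$$
\int\bar f_0U_\infty\,d\mu=\int_I\frac{D(E)F(E,0)\f(E)}{\tilde\Lambda(E)}\,dE+o(1/\Lambda_*).
$$
In the range \eqref{range} we have $\Lambda_*\ls\eps^{-\delta}$. Now ii) follows from \eqref{inf}, \eqref{Lam} and the positivity of $F(E,0)$.

{\bf Step 3:} Dependence on $\alpha$. If $r_c=c_*\eps$, then $q\to q_0$ uniformly in $E$. So $q$ stays in a compact set, and we may assume that $\alpha^\circ$ is admissible. Mark by $\circ$ the objects built from $\alpha^\circ$. Both $\Lambda_*$ and $\Lambda_*^\circ$ equal $\log(1/\eps)+O(1)$.

Let $F_k=(k-L^*)^{-1}\bar f_0$ and $g^*=F_k/p$. Since $(k-L)(U_\infty-U_\infty^\circ)=(k-k^\circ)s^\circ$, we have
$$
\int\bar f_0(U_\infty-U_\infty^\circ)\,d\mu=\frac1{\Lambda_*\Lambda_*^\circ}\int D(E,R)\,j_\rho'\,(\tilde\alpha^\circ-\tilde\alpha)\,g^*g^\circ\,dE\,dR .
$$
By Step 2, $g^\circ\to\f$ uniformly near $R=0$. Further, $0\le F_k\le F$ and
$$
\int(F-F_k)\,d\mu=\int kF_k\,(-L)^{-1}1\,d\mu\to0 .
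$$
Lemma~\ref{l_hold} with $c_1=0$, $c_2=1$ applies to $F_k$. So $g^*\to F$ uniformly near $R=0$. Together with \eqref{inf} this proves the formula in iii). The last assertion follows since $DF(\cdot,0)>0$, and $q_0$ takes all positive values as $c_*$ varies.
\end{proof}

\appendix
\section{The Landau coefficients}\label{app}

Let the background stars have the distribution $\mathcal F(E)\ge0$, smooth and integrable at $+\infty$. Assume that for $E\le\sup I'$
$$
\mathcal F\asymp(1+|E|)^\varsigma,\qquad|\mathcal F^{(l)}|\le C_l\,\mathcal F,\qquad-1<\varsigma<\tfrac12,\quad\varsigma\ne-\tfrac12 .
$$
The spatial density is then of order $r^{-\varsigma-3/2}$. The Bahcall--Wolf cusp \cite{BW} has $\varsigma=1/4$. Put
$$
\mathcal I_0=\int_E^\infty\mathcal F(s)\,ds,\qquad\mathcal I_l=\int_0^1t^l\,\mathcal F\big(\Phi+t^2(E-\Phi)\big)\,dt\quad(l=2,4).
$$
Up to a common factor, the coefficients of the Landau operator for a test star are \cite{RMJ}
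$$
A=\tfrac{4\pi}3\big[|v|^2(3\mathcal I_2-\mathcal I_4)+2\mathcal I_0\big],\qquad B=4\pi(\mathcal I_4-\mathcal I_2),\qquad\beta=-8\pi c_m\mathcal I_2,
$$
where $c_m$ is the ratio of the masses and $|v|^2=2(E-\Phi)$. The eigenvalues of $a$ are $A$ and $\frac{8\pi}3(|v|^2\mathcal I_4+\mathcal I_0)$.

Since $\varsigma>-1$, we have $\mathcal I_2\asymp\mathcal I_4\asymp r^{-\varsigma}$, and the $E$-derivatives of these functions are $O(r^{-\varsigma})$. Also $\mathcal I_0\asymp1$. So item (2) of Assumption~\ref{ass} holds with $\kappa=1+\varsigma$. Item (3) for $A,B,\beta$ follows from the same property of $\Phi$. Item (4) holds because $\dv_vb=-8\pi c_m\mathcal F(E)$.

\end{document}
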